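\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\pl}{PL}
\DeclareMathOperator{\bpf}{BPF}
\DeclareMathOperator{\upsef}{Upsef}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Descent for positive cones of dual cycle classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lehmann left open whether pliancy and basepoint freeness of cycle classes can be tested after a surjective pullback. We show that neither can, on smooth $n$-folds and in every codimension from $2$ to $n-2$. In characteristic zero there are examples in every birational class. We also extend the basepoint free cone to all projective varieties, and construct the smallest positive cone for which such a test is valid.
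\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over an algebraically closed field $K$, and let $N^k(X)$ be the dual of the space $N_k(X)$ of real $k$-cycles modulo numerical equivalence. Fulger and Lehmann \cite{FL17} introduced three analogues in $N^k(X)$ of the nef cone of divisors: the pliant cone $\pl^k(X)$, the basepoint free cone $\bpf^k(X)$ (for $X$ smooth), and the universally pseudoeffective cone $\upsef^k(X)$. Their main theorems say that these closed convex cones are \emph{positive cones of dual classes}. This means:
\begin{enumerate}
\item the cones span $N^k(X)$ and contain no line;
\item products of ample divisor classes are interior points;
\item pullback by any morphism respects the cones;
\item all their elements are pseudoeffective;
\item they are closed under products.
\end{enumerate}
Two more properties are considered in \cite[\S1.4]{FL17}, the first of them over a smooth base:
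\begin{enumerate}\setcounter{enumi}{5}
\item pushforward by a flat morphism respects the cones;
\item (\emph{descent}) if $\pi:Y\to X$ is surjective and $\pi^*\alpha$ is in the cone of $Y$, then $\alpha$ is in the cone of $X$.
\end{enumerate}
Descent is what allows one to prove positivity after passing to a resolution or an alteration. It is established in \cite{FL17} for universal pseudoeffectivity, and left open for the two cones that have geometric generators. In this paper we show that it fails for both, and we find the smallest enlargement of these cones that satisfies it. We call a product of nef divisor classes a \emph{nef monomial}.

\subsection{The basepoint free cone}
This cone is generated by the members of families of cycles $U\to W$ over a quasi-projective base whose total space is flat over $X$. We first remove the smoothness hypotheses from \cite[Theorems 1.7 and 1.8]{FL17}.

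\begin{thrm}\label{thm:singular}(cf.\ \ref{prop:class}, \ref{lem:bpfprops}, \ref{prop:flat})
The basepoint free cone extends to a cone $\bpf^k(X)\subset N^k(X)$ defined for every projective variety $X$. It satisfies (1)--(6), and $\pl^k(X)\subseteq\bpf^k(X)\subseteq\upsef^k(X)$. The cones $\upsef^k$ also satisfy (6) over an arbitrary base.
\end{thrm}

Such an extension was anticipated in \cite{FL17}, conditionally on flat pullback respecting numerical equivalence. Dang \cite[Appendix]{Dan20} proved this compatibility for normal varieties. He also defined on them a variant of the basepoint free cone, using only \emph{proper} flat maps. The additional point in Theorem \ref{thm:singular} is that $U\to X$ need not be proper.

Our main result is the following.

\begin{thrm}\label{thm:main}(cf.\ \S\ref{s:failure})
Suppose that $K$ is not algebraic over a finite field, and let $n\geq4$. There exist a smooth projective rational $n$-fold $Z$ and classes $\alpha_k\in N^k(Z)$, for $2\leq k\leq n-2$, such that:
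\begin{enumerate}
\item[(i)] $\alpha_k\notin\bpf^k(Z)$;
\item[(ii)] $\rho^*\alpha_k$ is a sum of two nef monomials, for some generically finite surjection $\rho:Z'\to Z$ from a smooth projective variety;
\item[(iii)] $\mu^*\alpha_k\in\bpf^k(\widetilde Z)$ for some birational morphism $\mu:\widetilde Z\to Z$.
\end{enumerate}
In characteristic zero, $Z$ can be chosen in any prescribed birational class of dimension $n$, and $\mu$ can be chosen to be a composition of blow-ups with smooth centers.
\end{thrm}

Thus descent fails for every system of convex cones that contains the nef monomials and consists of basepoint free classes. This includes the pliant cone, so the answer to \cite[Question 6.4]{FL17} is no. Relaxing the flatness condition does not help: $\alpha_k$ is not even a limit of effective cycles that meet a certain finite list of subvarieties properly.

\begin{exmple}\label{ex:intro}(cf.\ \ref{prop:obstruction}, \ref{prop:torsion})
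From a smooth plane cubic $\Gamma$ and a nontrivial $\eta\in\Pic^0(\Gamma)$ we construct a smooth blow-up $X$ of $\PP^2\times\PP^2$ and a class $\alpha\in N^2(X)$ that becomes a sum of two nef monomials on a cover of degree two. Then
\[
\alpha\in\bpf^2(X)\quad\Longleftrightarrow\quad\eta\text{ is torsion}.
\]
\end{exmple}

The proof draws on two known ideas. One is Zariski's construction \cite{Zar62} of nef divisors with non-torsion restriction to an elliptic curve. The other is the use of the Hodge index theorem to obstruct approximation by irreducible cycles, as in Babaee--Huh \cite{BH17} and \cite[Example 5.12]{FL17}. The Babaee--Huh class itself does not contradict descent, by Proposition \ref{prop:strict}.

\subsection{The descent cone}
Let $\Des^k(X)$ be the smallest system of closed convex cones that contains the nef monomials and satisfies (7). Nef monomials need not span $N^k(X)$. Nevertheless, all the other properties follow.

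\begin{thrm}\label{thm:des}(cf.\ \ref{prop:split}, \ref{prop:des}, \ref{prop:strict})
The cones $\Des^k(X)$ satisfy (1)--(7) on all projective varieties, and
\[
\bpf^k(X)\subseteq\Des^k(X)\subseteq\upsef^k(X).
\]
Every positive cone of dual classes that satisfies descent lies between $\Des^k$ and $\upsef^k$. Over $\mathbb C$, each displayed inclusion is strict for $k=2$ on some smooth fourfold.
\end{thrm}

The key step is a positive splitting principle: after an alteration, the class of a basepoint free family is a positive combination of powers of basepoint free divisors.

\subsection{Comparisons}
Together with Example \ref{ex:hilb}, which is a quick consequence of a theorem of Ross--Toma, these results settle the three open entries of the table in \cite[\S1.4]{FL17}. For arbitrary complex projective varieties the outcome is as follows. Starred entries are proved here in this generality.

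\medskip
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $\pl$ & $\bpf$ & $\Des$ & $\upsef$\\ \hline
properties (1)--(5) & yes & yes$^*$ & yes$^*$ & yes\\ \hline
flat pushforward (6) & no$^*$ & yes$^*$ & yes$^*$ & yes$^*$\\ \hline
descent (7) & no$^*$ & no$^*$ & yes$^*$ & yes
\end{tabular}
\end{center}
\medskip

For $k\in\{0,1,n\}$ the basepoint free cone of an $n$-fold is its nef cone, so descent holds. We do not decide descent of basepoint freeness for curve classes, or over $\overline{\mathbb F}_p$.

\subsection*{Organization}
Section \ref{s:background} collects conventions and a base change formula. Theorems \ref{thm:singular}, \ref{thm:main} and \ref{thm:des} are proved in Sections \ref{s:singular}, \ref{s:failure} and \ref{s:des} respectively. Section \ref{s:questions} contains two questions.

\section{Background and preliminaries}\label{s:background}

Varieties are reduced and irreducible. A cycle is numerically trivial if it has degree zero against all polynomials in Chern classes of vector bundles. We refer to \cite[\S2]{FL17} for the formal properties of $N_k$ and $N^k$. In particular, $\pi^*$ is injective on $N^k$ when $\pi$ is surjective, and $\cap[X]$ identifies $N^k(X)$ with $N_{n-k}(X)$ when $X$ is smooth of dimension $n$. We often omit pullbacks of divisor classes from the notation.

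The cone $\pl^k(X)$ is the closed cone generated by products of Schur classes of globally generated bundles. It contains the nef monomials. A class $\alpha$ is in $\upsef^k(X)$ if $f^*\alpha\cap[Y]$ is pseudoeffective for every morphism $f:Y\to X$ of projective varieties.

An \emph{alteration} is a generically finite surjection of projective varieties. We call it \emph{smooth} if its source is smooth. We use two standard facts.
\begin{itemize}
\item Given a surjection $Y\to X$ and a morphism $Z\to X$ of projective varieties, there is a smooth alteration $Z'\to Z$ with a morphism $Z'\to Y$ over $X$. To see this, apply \cite{dJ96} to a subvariety of $Z\times_XY$ that is generically finite and surjective over $Z$.
\item A projective morphism $Y\to X$ has a \emph{flattening}, that is, a blow-up $\widetilde X\to X$ over which the strict transform of $Y$ is flat \cite{RG71}. If $X$ is smooth and the characteristic is zero, we can take a composition of blow-ups with smooth centers \cite{Hir64}.
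\end{itemize}

\begin{lem}\label{lem:corr}
Let $f:Y\to X$ and $v:V\to X$ be alterations, with $X$ and $V$ smooth of dimension $n$. Assume that $f$ is finite over a dense open set $X^\circ$, and that $K(V)$ contains a normal closure of $K(Y)/K(X)$. Then the $K(X)$-embeddings $K(Y)\to K(V)$ define morphisms $\tau:v^{-1}(X^\circ)\to Y$, and
\[
v^*f_*(\xi\cap[Y])=\pr_{V*}\Bigl(\pr_Y^*\xi\cap\Bigl(\sum_\tau m_\tau[G_\tau]+\zeta\Bigr)\Bigr)\qquad\text{for all }\xi\in N^k(Y).
\]
Here $G_\tau\subset V\times_XY$ is the closure of the graph of $\tau$, the $m_\tau$ are positive integers, and $\zeta$ is an $n$-cycle supported over $X\setminus X^\circ$. If $f$ is separable, then $m_\tau=1$.
\end{lem}

\begin{proof}
By \cite[Proposition 8.1.1 and Example 8.1.6]{Ful84}, the formula holds with the refined product of $[V]$ and $[Y]$ in $A_n(V\times_XY)$ in place of $\sum m_\tau[G_\tau]+\zeta$. Over $X^\circ$, the fiber product is finite over $V$. Its components have dimension at least $n$ because $X$ is smooth, so they dominate $V$. By the assumption on $K(V)$ they are birational to $V$, and so they are graphs by normality. The intersection is therefore proper over $X^\circ$. Each multiplicity lies between $1$ and the length of the fiber product along the component \cite[Proposition 7.1]{Ful84}. That length is $1$ in the separable case.
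\end{proof}

\section{Basepoint free classes on singular varieties}\label{s:singular}

\begin{defn}
A \emph{basepoint free family} of codimension $k$ on a projective variety $X$ consists of a quasi-projective scheme $U$, a proper morphism $p:U\to W$ to a quasi-projective variety, and a flat morphism $s:U\to X$ of relative dimension $\dim W-k$. We allow $U$ to be empty.
\end{defn}

After shrinking $W$, every component of $U$ dominates $W$, and we recover \cite[Definition 5.1]{FL17}. Given a subvariety $V\subset X$, flatness shows that a general fiber $F$ of $p$ satisfies
\begin{equation}\label{eq:proper}
\dim\bigl(F\cap s^{-1}V\bigr)\leq\dim V-k.
\end{equation}

\begin{prop}\label{prop:class}
There is a unique $\alpha\in N^k(X)$ such that $p_*s^*z=(\alpha\cdot z)[W]$ for all $k$-cycles $z$ on $X$. If $X$ is smooth, then $\alpha\cap[X]=s_*[F]$.
\end{prop}

\begin{proof}
We may assume that $W$ is smooth. The map $q=(s,p):U\to X\times W$ is proper. It is the composition of the regular embedding $U\to U\times W$ given by the graph of $p$ with the flat map $s\times\mathrm{id}$. Hence $\mathcal K=Rq_*\OO_U$ is a perfect complex \cite[III.4.8]{SGA6}. Fix a closed point $w\in W$, and let $\xi\in K^0(X)$ be the class of the derived restriction of $\mathcal K$ to $X\times\{w\}$.

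Let $V\subset X$ be a subvariety. Since $s$ is flat, the derived restriction of $\mathcal K$ to $V\times W$ is $Rq_*\OO_{s^{-1}V}$. Its pushforward to $W$ is perfect, so the derived fibers of that pushforward have constant Euler characteristic. Comparing $w$ with the generic point, we see that $\chi(V,\xi|_V)$ is the Euler characteristic of the structure sheaf of the generic fiber of $s^{-1}V\to W$. This is zero if $\dim V<k$. If $\dim V=k$, it is the coefficient of $[W]$ in $p_*s^*[V]$.

By Riemann--Roch \cite[Theorem 18.3 and Corollary 18.3.1]{Ful84},
\[
\chi(V,\xi|_V)=\deg\bigl(\ch(\xi)\cap([V]+\text{terms of lower dimension})\bigr).
\]
Induction on $j$ shows that $\ch_j(\xi)$ vanishes on all $j$-cycles for $j<k$. It follows that $\alpha=\ch_k(\xi)$ has the required property. Uniqueness is clear.

If $X$ is smooth, write $z=P\cap[X]$ in $A_k(X)_{\mathbb Q}$ for a Chern polynomial $P$. Then $s^*z=s^*P\cap[U]$. Restricting over a general point of $W$ gives $\alpha\cdot z=P\cdot s_*[F]=z\cdot s_*[F]$.
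\end{proof}

\begin{defn}
The classes $\alpha$ obtained in this way are \emph{strongly basepoint free}. The closed convex cone that they generate is $\bpf^k(X)$.
\end{defn}

For smooth $X$ this is the cone of \cite{FL17}.

\begin{lem}\label{lem:bpfprops}
The cones $\bpf^k$ satisfy (1)--(5), and $\pl^k(X)\subseteq\bpf^k(X)\subseteq\upsef^k(X)$.
\end{lem}

\begin{proof}
If $U\to W$ has class $\alpha$ and $f:Y\to X$ is a morphism, then $U\times_XY\to W$ is a basepoint free family on $Y$. It has class $f^*\alpha$ by \cite[Proposition 1.7]{Ful84}. This proves (3). If $U'\to W'$ has class $\alpha'$, then $U\times_XU'\to W\times W'$ is a basepoint free family. Its class is $\alpha\alpha'$: this can be checked on a smooth alteration, where it is shown in the proof of \cite[Corollary 5.6]{FL17}. This proves (5).

On a smooth alteration $\alpha$ becomes effective. The projection formula gives (4), and then (3) gives $\bpf^k\subseteq\upsef^k$. Schur classes of globally generated bundles are pullbacks of Schubert classes, which are basepoint free by \cite[Lemma 5.7]{FL17}. Hence $\pl^k\subseteq\bpf^k$. Finally, (1) and (2) follow from the same properties of $\pl^k$ and $\upsef^k$.
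\end{proof}

The next result completes the proof of Theorem \ref{thm:singular}.

\begin{prop}\label{prop:flat}
Let $f:Y\to X$ be a flat morphism of projective varieties, of relative dimension $d$. Then flat pullback induces a map $N_k(X)\to N_{k+d}(Y)$. Its dual $f_*:N^{k+d}(Y)\to N^k(X)$ respects $\bpf$ and $\upsef$. For any $g:Z\to X$ with $Z$ smooth and projective,
\begin{equation}\label{eq:bc}
(g^*f_*\alpha)\cap[Z]=\pr_{Z*}\bigl(\pr_Y^*\alpha\cap[Y\times_XZ]\bigr).
\end{equation}
\end{prop}

\begin{proof}
Take a basepoint free family on $Y$ of class $\alpha\in N^{k+d}(Y)$. Composing with $f$ gives a basepoint free family on $X$, whose class $\beta$ satisfies $\beta\cdot z=\alpha\cdot f^*z$ for all $k$-cycles $z$. Such classes $\alpha$ span $N^{k+d}(Y)$. Hence $f^*$ preserves numerical triviality, and $f_*\alpha=\beta$ is basepoint free.

To prove \eqref{eq:bc}, pair both sides with a Chern polynomial $P$ on $Z$, and use the identity $f^*g_*(P\cap[Z])=\pr_{Y*}(\pr_Z^*P\cap[Y\times_XZ])$. If $\alpha$ is universally pseudoeffective, then the right side of \eqref{eq:bc} is pseudoeffective. By passing to alterations, it suffices to test $f_*\alpha$ on smooth $Z$. So $f_*\alpha$ is universally pseudoeffective.
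\end{proof}

If $f$ is finite and flat, then $f_*f^*\alpha=(\deg f)\alpha$. So basepoint freeness does descend along finite flat maps.

\begin{exmple}\label{ex:hilb}
Over $\mathbb C$, pliancy does not satisfy (6). Consider the flat double cover
\[
f:\mathrm{Bl}_\Delta(\PP^2\times\PP^2)\to\mathrm{Hilb}^2(\PP^2).
\]
Let $h_1,h_2$ be the two hyperplane classes, let $h$ be ample on the Hilbert scheme, and let $P\neq0$ be a degree two product of Schur classes of globally generated bundles on it. The form $(x,y)\mapsto f^*P\cdot x\cdot y$ has at most one positive eigenvalue, since this holds for any product of Schur classes of nef bundles of total degree $n-2$ on a smooth projective $n$-fold \cite[Theorem 7.4]{RT21}. The form is positive on $h$ and invariant under the covering involution. So $h_1-h_2$ is orthogonal to $h$, and $f^*P\cdot(h_1-h_2)^2\leq0$. This inequality extends to all pliant classes. But $f^*f_*h_1^2=h_1^2+h_2^2$ has degree $2$ against $(h_1-h_2)^2$. Hence $f_*h_1^2$ is not pliant.\qed
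\end{exmple}

\section{Basepoint freeness does not descend}\label{s:failure}

Let $M$ and $B$ be two copies of $\PP^2$. Fix a smooth cubic $\Gamma\subset M$ and a nontrivial class $\eta\in\Pic^0(\Gamma)$.

\subsection{A rational surface}
Let $\ell$ be the class of a line in $M$. Choose general points $p_0,p_1\in\Gamma$, and define $p_2\in\Gamma$ by
\[
\OO_\Gamma(p_0+p_1+p_2-\ell)\simeq\eta.
\]
Let $p_3+\dots+p_{10}$ be a general member of the very ample system $|4\ell-2p_0-p_1-p_2|\simeq\PP^7$ on $\Gamma$. The eleven points are distinct, and no line through $p_0$ contains two of the others. For $p_1,p_2$ this holds because $\eta$ is nontrivial. For the other pairs it holds by generality, since the members that contain a divisor of the pencil $|\ell-p_0|$ form a family of dimension $6$.

Let $\sigma:T\to M$ be the blow-up of these points, with exceptional curves $e_0,\dots,e_{10}$. We keep the name $\Gamma$ for the strict transform, so that $\Gamma^2=-2$. Put
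\[
\Phi=\ell-e_0,\qquad H=\Gamma+\Phi,\qquad D_1=\Gamma+e_1+e_2,\qquad D_2=2H-D_1.
\]
By the choice of points, $H|_\Gamma$ is trivial. The divisor $D_1$ has degree zero on each of its components, so it is nef. One computes
\begin{equation}\label{eq:D}
D_1^2=D_2^2=0,\qquad D_1\cdot D_2=4,\qquad \OO_\Gamma(D_1)\simeq\eta,\qquad\OO_\Gamma(D_2)\simeq\eta^{-1}.
\end{equation}

\begin{lem}\label{lem:surface}
The system $|H|$ defines a separable morphism $\psi:T\to B$ of degree two, with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma=\psi^{-1}(b)$ for a point $b$, and $\psi$ is finite over $B^\circ=B\setminus\{b\}$.
\item[(ii)] The covering involution $\iota$ is regular on $T$, and $\iota^*D_1=D_2$. In particular $D_2$ is nef.
\item[(iii)] The map $(\psi,\sigma):T\to B\times M$ is a closed embedding.
\item[(iv)] The closure $R$ of the ramification divisor of $T\setminus\Gamma\to B^\circ$ is smooth along $\Gamma$.
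\end{enumerate}
\end{lem}

\begin{proof}
The pencil $|\Phi|$ is a conic bundle, so $H^1(T,\OO_T(\Phi))=0$. Hence the nowhere vanishing section of $H|_\Gamma$ lifts to $T$, and $|H|$ is a basepoint free net with $H^2=2$. In coordinates $(x:y:z)$ with $p_0=(0:0:1)$, we have $\psi=(xG:yG:Q)$. Here $G$ is the equation of the cubic, and $Q$ is a quartic cutting out $2p_0+p_1+\dots+p_{10}$ on it.

Thus $\psi$ lifts to $\widetilde\psi:T\to\mathrm{Bl}_bB$, where $b=(0:0:1)$, and the exceptional curve pulls back to $\Gamma$. The components of members of $|\Phi|$ have class $\Phi$, $e_i$ or $\Phi-e_i$ with $i\geq1$. All have positive $H$-degree, so $\widetilde\psi$ is finite. This gives (i). The curves $e_i$ and $\Phi-e_i$ map isomorphically onto the same line. Hence $\widetilde\psi$ is separable, and its involution exchanges them. This gives (ii).

The curve $e_0$ is a section of $|\Phi|$ of $H$-degree two, so it maps isomorphically onto a conic. Thus $\psi$ embeds every exceptional curve of $\sigma$, which gives (iii).

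A point $q\in R\cap\Gamma$ is one of the finitely many ramification points of the projection of $\Gamma$ from $p_0$. By generality it is none of the $p_i$. We may assume that $q$ lies in the chart $x=1$, where $\widetilde\psi=(y,G/Q)$. Then $R$ has equation $QG_z-GQ_z$, whose differential at $q$ is $Q\,dG_z-Q_z\,dG$. Since $dG\neq0$, this vanishes for at most one value of $Q_z(q)/Q(q)$. The vector $\partial_z$ is tangent to $\Gamma$ at $q$, and $|4\ell-2p_0-p_1-p_2|$ separates tangent vectors. So a general choice of $p_3+\dots+p_{10}$ avoids that value.
\end{proof}

\subsection{The fourfold}
For a variety over $B$, a superscript $\circ$ denotes the part over $B^\circ$. Let
\[
\lambda:T\times M\dashrightarrow M^\vee
\]
send $(t,m)$ to the line through $\sigma(t)$ and $m$. We want to resolve $\lambda$ over $B^\circ$ by blowing up $B\times M$, without creating a divisor over $b$.

\begin{lem}\label{lem:fourfold}
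There is a birational morphism $X\to B\times M$ from a smooth projective fourfold such that the fiber $X_b$ has codimension two, and $\lambda$ is regular on the normalization $Y^\circ$ of $X^\circ$ in $K(T\times M)$.
\end{lem}

\begin{proof}
Let $X_1$ be the blow-up of $B\times M$ along $T$. Over $B^\circ$, the surface $T$ is a flat family of length two subschemes of $M$. Over a small affine open set $B_0\subset B^\circ$, make a linear change of coordinates on $M$ with coefficients in $\OO(B_0)$ so that
\[
T|_{B_0}=\{w=P(z)=0\}\subset B_0\times\mathbb A^2,
\]
with $P\in\OO(B_0)[z]$ monic of degree two. The blow-up has charts $\{w=u'P(z)\}$ and $\{wu=P(z)\}$.

Let $J$ be the Jacobian ideal of $X_1^\circ\to B^\circ$. Its zero scheme lies in the second chart, where $J=(w,u,P'(z))$. The surface $\Sigma=\{w=u=0\}$ is isomorphic to $T|_{B_0}$, and $P'(z)$ cuts out $R$ on it. In particular, the zero scheme of $J$ is locally a Cartier divisor $\Delta$ on a smooth surface $\Sigma$.

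Blow up a point or a smooth curve contained in $\Delta$, with exceptional divisor $E$. A computation in the charts shows that $J$ becomes $J'\cdot\OO(-E)$, where $J'$ has the same local form. The new surface is the strict transform of $\Sigma$, and the new divisor is the pullback of $\Delta$ minus the restriction of $E$.

By resolution of curves on surfaces, after finitely many point blow-ups all irreducible components of $\Delta$ are smooth. Their closures in the projective fourfold are smooth too. Indeed, a component that is not complete maps birationally to a component of $R$, and $R$ is smooth over $b$. Now blow up these closures one at a time. Each such step leaves $\Sigma$ unchanged and subtracts one component from $\Delta$. After finitely many steps we reach a smooth $X$ such that $J\OO_{X^\circ}$ is invertible. No center was contained in the fiber over $b$, so $X_b$ has codimension two.

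The normal variety $Y^\circ$ maps to $T$, because $T^\circ\to B^\circ$ is finite. On it $P(z)=(z-z_1)(z-z_2)$, where $(z_1,0)$ are the coordinates of $\sigma(t)$. The base ideal of $\lambda$ is $(z-z_1,w)$. Over the first chart this is generated by $z-z_1$. Over the second chart, let $\varepsilon$ be a local generator of $J\OO_X$. The functions $(z-z_i)/\varepsilon$ have regular sum $P'(z)/\varepsilon$ and regular product $wu/\varepsilon^2$, so they are regular on $Y^\circ$. Therefore
\[
\frac1\varepsilon\begin{pmatrix}z-z_1&w\\u&z-z_2\end{pmatrix}
\]
is a matrix of regular functions with determinant zero, and at each point one entry is a unit. Hence locally one of $z-z_1$ and $w$ divides the other. The base ideal is invertible, so $\lambda$ is regular.
\end{proof}

Let $Y$ be the normalization of the closure of the image of
\[
T\times M\dashrightarrow X\times T\times M^\vee\times M^\vee,
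\]
where the last two components are $\lambda$ and $\lambda\circ\iota$. Its part over $B^\circ$ is $Y^\circ$. So the projection $f:Y\to X$ has degree two and is finite over $X^\circ$. Let $g:Y\to T$ be the second projection, and let $N_1,N_2$ be the pullbacks of the two hyperplane classes. The involution $\iota$ acts on $Y$ over $X$, and exchanges $(D_1,N_1)$ with $(D_2,N_2)$.

The class $D_1D_2$ is four times a general fiber of $g$. That fiber is birational to $M$, and on it $N_1$ and $N_2$ are the resolved pencils of lines through two distinct points. So in $N^*(Y)$ we have
\begin{equation}\label{eq:numbers}
D_i^2=0,\qquad D_1D_2N_i^2=0,\qquad \deg(D_1D_2N_1N_2)=4.
\end{equation}
Define $\alpha\in N^2(X)$ by $\alpha\cap[X]=f_*(D_1N_1\cap[Y])$.

\begin{lem}\label{lem:pullback}
We have $f^*\alpha=D_1N_1+D_2N_2$.
\end{lem}

\begin{proof}
Let $\tau:V\to Y$ be a smooth alteration, and apply Lemma \ref{lem:corr} with $\xi=D_1N_1$. The graphs of $\tau$ and $\iota\tau$ contribute $\tau^*(D_1N_1+D_2N_2)$. The support of $\zeta$ lies over $b$, so $g\circ\pr_Y$ maps it into $\Gamma$. Since $D_1$ has degree zero on $\Gamma$, the cycle $\zeta$ contributes zero. We conclude by the injectivity of $\tau^*$.
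\end{proof}

\subsection{The obstruction}
A surface that meets $X_b$ properly has hyperplane sections that miss $X_b$, and these give complete curves in $T\setminus\Gamma$. When $\eta$ is not torsion, the classes of such curves stay away from the ray of $D_2$. The Hodge index theorem turns this into an inequality that $\alpha$ violates.

\begin{prop}\label{prop:obstruction}
Assume that $\eta$ is not torsion. Let $\varphi:Z\to X$ be a surjection from a smooth projective $n$-fold such that $Z_b$ has codimension at least two. Let $h$ be very ample on $Z$, and put $\alpha_k=\varphi^*\alpha\cdot h^{k-2}$ for $2\leq k\leq n-2$.

Then there is a finite set $\mathcal S$ of subvarieties of $Z$ such that $\alpha_k$ is not in the closed convex cone generated by the codimension $k$ subvarieties that meet every member of $\mathcal S$ properly. In particular $\alpha_k\notin\bpf^k(Z)$.
\end{prop}

\begin{proof}
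The last assertion follows from the first by \eqref{eq:proper}. General hyperplane sections preserve proper intersection with the members of a finite set, so it suffices to treat $k=n-2$.

\smallskip
\emph{Step 1: a divisor on $T$.} Let $\Lambda$ be the kernel of $\Pic(T)\to\Pic(\Gamma)$. By \eqref{eq:D}, $D_2\notin\Lambda_{\mathbb Q}$. The intersection form on $\Pic(T)_{\mathbb Q}$ is nondegenerate, so there is a $\mathbb Q$-divisor $A$ orthogonal to $\Lambda$ with $A\cdot D_2>0$. After scaling $A$ down, $D_2+A$ has positive square and positive degree, so it is big. Choose a rational $c>0$ and an effective $\mathbb Q$-divisor
\[
E\equiv c(D_2+A)-D_1.
\]
An irreducible curve $C\subset T$ disjoint from $\Gamma$ has class in $\Lambda$. If in addition $C\not\subset\Supp E$, then
\begin{equation}\label{eq:curves}
D_1\cdot C\leq c\,D_2\cdot C.
\end{equation}

\smallskip
\emph{Step 2: the set $\mathcal S$.} Choose a smooth alteration $\rho:Z'\to Z$ with a morphism $Z'\to Y$ over $X$. This morphism is necessarily surjective. Write $g':Z'\to T$ for the induced map. Since $h$ is big on $Z'$, there are a rational $a>0$ and an effective $\mathbb Q$-divisor $E'\equiv ah-N_1$ on $Z'$. Let $\Xi\subsetneq Z'$ be the union of $\Supp E'$, of $g'^{-1}(\Supp E)$, and of the locus where $\rho$ is not quasi-finite. For $i\geq0$, the closed set
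\[
Z_i=\{z\in Z:\dim(\rho^{-1}(z)\cap\Xi)\geq i\}
\]
has codimension at least $i+1$. Let $\mathcal S$ consist of the components of $Z_b$ and of all the $Z_i$.

Let $S\subset Z$ be a surface that meets the members of $\mathcal S$ properly. Then $S\cap Z_b$ is finite and $\dim(\rho^{-1}(S)\cap\Xi)\leq1$. In particular $\rho^{-1}(S)$ has dimension two. By \cite[Proposition 7.1]{Ful84}, $\rho^*[S]$ is a positive combination of surfaces $S'\subset\rho^{-1}(S)$. None of them is contained in $\Xi$.

\smallskip
\emph{Step 3: an inequality on $S'$.} In this step intersection numbers are taken on one such surface $S'$. Since $S'\not\subset\Xi$, we have
\[
h^2>0,\qquad 0\leq N_1h\leq a\,h^2.
\]
A general member of $|h|$ on $Z$ avoids $S\cap Z_b$. Its pullback to $S'$ is therefore disjoint from $g'^{-1}(\Gamma)$, and it has no component in $\Xi$. Applying \eqref{eq:curves} to its pushforward to $T$ gives $0\leq D_1h\leq c\,D_2h$. Hence there is $\kappa\in[0,c]$ such that $x=D_1-\kappa D_2$ is orthogonal to $h$. The class $y=N_1-(N_1h/h^2)h$ is also orthogonal to $h$, and
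\[
-x^2=2\kappa\,D_1D_2\leq2c\,D_1D_2,\qquad -y^2=\frac{(N_1h)^2}{h^2}-N_1^2\leq a^2h^2.
\]
By the Hodge index theorem on a resolution of $S'$, the intersection form is negative semidefinite on $h^\perp$. Thus $x\cdot N_1=x\cdot y\leq\sqrt{(-x^2)(-y^2)}$. Since $D_2N_1\geq0$, we obtain
\[
D_1N_1\leq c\,D_2N_1+a\sqrt{2c\,(D_1D_2)(h^2)}.
\]
The constants $a$ and $c$ do not depend on $S$ or $S'$.

\smallskip
\emph{Step 4: conclusion.} By the Cauchy--Schwarz inequality, the last inequality passes to positive combinations of surfaces. It also passes to limits. So every class $\gamma$ in the closed cone generated by the surfaces $S$ of Step 2 satisfies
\begin{equation}\label{eq:key}
\rho^*\gamma\cdot D_1N_1\leq c\,(\rho^*\gamma\cdot D_2N_1)+a\sqrt{2c\,(\rho^*\gamma\cdot D_1D_2)(\rho^*\gamma\cdot h^2)}.
\end{equation}
For $\gamma=\alpha_{n-2}$, Lemma \ref{lem:pullback} gives $\rho^*\gamma=(D_1N_1+D_2N_2)h^{n-4}$. By \eqref{eq:numbers}, the right side of \eqref{eq:key} is zero. The left side is four times the degree of $h^{n-4}$ on a general fiber of $Z'\to Y$. This is positive, because $\rho$ is generically finite on that fiber. So $\alpha_{n-2}$ is not in the cone.
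\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption on $K$ allows us to choose $\eta$ non-torsion \cite{FJ74}. Take $Z=X\times\PP^{n-4}$. Proposition \ref{prop:obstruction} gives (i), and Lemma \ref{lem:pullback} gives (ii). Let $\mu:\widetilde Z\to Z$ be a flattening of $\rho$. Then $\mu^*\alpha_k$ becomes a sum of nef monomials on a finite flat cover. It is therefore basepoint free by Proposition \ref{prop:flat}, which gives (iii). In characteristic zero $\mu$ can be taken to be a composition of blow-ups with smooth centers.

Finally, fix a birational class of dimension $n$ in characteristic zero. It contains a smooth projective $Z_0$ with a surjection to $B\times M$. Compose this surjection with a general element of $\mathrm{PGL}_3\times\mathrm{PGL}_3$, and put $Z=Z_0\times_{B\times M}X$. By Kleiman transversality \cite[Theorem 2]{Kle74}, $Z$ is smooth of pure dimension $n$. By the same theorem, the preimage of $X_b$ has codimension at least two, and the preimage of the exceptional locus of $X\to B\times M$ has codimension at least one. Hence $Z$ is irreducible and birational to $Z_0$, and the preceding argument applies to it.
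\end{proof}

It remains to prove the other implication in Example \ref{ex:intro}.

\begin{prop}\label{prop:torsion}
If $\eta$ has finite order $r$, then $r\alpha$ is strongly basepoint free on $X$.
\end{prop}

\begin{proof}
Contract $e_1$ and $e_2$. The image $\overline\Gamma$ of $\Gamma$ has normal bundle $\eta$, and it pulls back to $D_1$. The restriction sequences show inductively that $H^1(\OO(j\overline\Gamma))=0$ for $0\leq j<r$, and then that $|r\overline\Gamma|$ is a basepoint free pencil (a Halphen pencil). This gives a morphism $Y\to\PP^1$ whose fiber over $\infty$ is $rD_1$. The preimage $Y_0$ of $\mathbb A^1$ lies in $Y^\circ$.

Let $U$ be the variety of pairs $(y,L)$, where $y\in Y_0$ and $L\subset M^\vee$ is a line through $\lambda(y)$. It is a $\PP^1$-bundle over $Y_0$, and it is proper over $W=\mathbb A^1\times|\OO_{M^\vee}(1)|$. The general fiber has class $rD_1N_1$. Since $Y^\circ$ is normal and finite over the smooth variety $X^\circ$, the map $f$ is flat on $Y^\circ$ outside a closed set of dimension at most one. After shrinking $W$, the family avoids this set. It is then a basepoint free family on $X$ of class $r\alpha$.
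\end{proof}

\section{The descent cone}\label{s:des}

We begin with the splitting principle. Its proof passes through finite pushforwards of complete intersections, which in the flat case were studied by Lopez \cite{Lop19}.

\begin{prop}\label{prop:split}
Let $\alpha\in N^k(X)$ be strongly basepoint free. There are a smooth alteration $v:V\to X$, basepoint free divisors $A_i$ on $V$, and rational numbers $c_i>0$ such that $v^*\alpha=\sum_ic_iA_i^k$.
\end{prop}

\begin{proof}
We may assume that $\alpha\neq0$. Let $U\to W$ be a family of class $\alpha$, and put $n=\dim X$ and $e=\dim W-k$. Choose projective compactifications $\overline U$ and $\overline W$ to which $s$ and $p$ extend. The preimage of $W$ in $\overline U$ is $U$, because $p$ is proper. Pass to a flattening of $\overline U\to X$, and then to a smooth alteration. As $U$ is already flat, this replaces $U$ by its base change. So we may assume that $X$ is smooth and that $\overline U\to X$ is flat of relative dimension $e$.

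Let $L$ be very ample on $\overline W$, and let $z$ be the pushforward of $[\overline U]$ to $X\times\overline W$. Then $\alpha\cap[X]$ is a positive rational multiple of $\pr_{X*}(L^{e+k}\cap z)$. The fibers of $\Supp z\to X$ have dimension at most $e$.

Suppose that $e>0$, and take $m>n$. Containing a given positive-dimensional subvariety imposes at least $m+1$ conditions on $|mL|$. Since the fibers are parametrized by $X$, a general member of $|mL|$ contains no $e$-dimensional component of any fiber. Intersecting with it lowers the bound on the fiber dimension by one. After $e$ steps, $\alpha\cap[X]$ is written as a positive rational combination of classes $f_{j*}(L^k\cap[Y_j])$, where $Y_j\subset X\times\overline W$ and $f_j:Y_j\to X$ is finite and surjective.

Choose a smooth alteration $V$ whose function field contains normal closures of all the $K(Y_j)$. Lemma \ref{lem:corr}, with $X^\circ=X$, expresses $v^*\alpha$ as a positive rational combination of the classes $(\tau^*L)^k$.
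\end{proof}

\begin{defn}
A \emph{descent system} assigns to every projective variety $X$ and every $k\geq0$ a closed convex cone in $N^k(X)$ containing the nef monomials, in such a way that (7) holds. The \emph{descent cone} $\Des^k(X)$ is the intersection of these cones over all descent systems.
\end{defn}

Clearly $\Des$ is itself a descent system. So is $\upsef$, by \cite[Proposition 4.8]{FL17}.

\begin{prop}\label{prop:des}
We have $\bpf^k(X)\subseteq\Des^k(X)\subseteq\upsef^k(X)$, and $\Des$ satisfies (1)--(7).
\end{prop}

\begin{proof}
The inclusions follow from Proposition \ref{prop:split} and from minimality. They imply (1), (2) and (4).

\smallskip
\emph{Pullbacks and products.} Let $\mathcal F$ be a collection of dual classes on projective varieties that is stable under pullback. Let $\mathcal C_{\mathcal F}(X)$ consist of the $\alpha$ such that $\beta\cdot f^*\alpha\in\Des(Z)$ for all $f:Z\to X$ and all $\beta\in\mathcal F(Z)$. In each degree this is a closed convex cone.

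These cones satisfy (7). Indeed, suppose that $Y\to X$ is surjective and that $\alpha$ pulls back into $\mathcal C_{\mathcal F}(Y)$. Choose an alteration $Z'\to Z$ that maps to $Y$ over $X$. Then $\beta\cdot f^*\alpha$ pulls back into $\Des(Z')$, so it lies in $\Des(Z)$.

First let $\mathcal F$ be the nef monomials, including $1$. Then $\mathcal C_{\mathcal F}$ is a descent system, so it contains $\Des$. This proves (3), and shows that $\Des$ is stable under multiplication by nef monomials. We may now take $\mathcal F=\Des$. By what was just shown, $\mathcal C_{\mathcal F}$ is again a descent system. This proves (5).

\smallskip
\emph{Flat pushforward.} Let $\mathcal C^j(Y)$ consist of the $\alpha\in N^j(Y)$ such that $f_*g^*\alpha\in\Des(X)$ for every morphism $g:Y'\to Y$ and every flat morphism $f:Y'\to X$ of relative dimension at most $j$. This closed convex cone contains $\bpf^j(Y)$, by Theorem \ref{thm:singular}. By minimality, it suffices to show that $\mathcal C$ satisfies (7).

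Suppose that $Y_1\to Y$ is surjective and that $\alpha$ pulls back into $\mathcal C^j(Y_1)$. Given $f$ and $g$, choose an alteration $Y''\to Y'$, of degree $m$ say, that maps to $Y_1$ over $Y$. Let $\widetilde f:\widetilde Y\to\widetilde X$ be obtained by flattening $Y''\to X$, and let $\widetilde\alpha$ be the pullback of $\alpha$ to $\widetilde Y$. By assumption, $\widetilde f_*\widetilde\alpha\in\Des(\widetilde X)$.

Let $Z\to\widetilde X$ be a smooth alteration. The cycle $[\widetilde Y\times_{\widetilde X}Z]$ pushes forward to $m[Y'\times_XZ]$. Indeed, all components of both schemes dominate $Z$ by flatness. So this can be checked over an open set where $Z\to X$ is flat and $\widetilde X\to X$ is an isomorphism, and there it is \cite[Proposition 1.7]{Ful84}. By \eqref{eq:bc}, the classes $\widetilde f_*\widetilde\alpha$ and $mf_*g^*\alpha$ have the same pullback to $Z$. Properties (3) and (7) of $\Des$ now give $f_*g^*\alpha\in\Des(X)$.
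\end{proof}

Any positive cone of dual classes is contained in $\upsef$, by (3) and (4). Being closed, it contains the nef monomials by (2). So it contains $\Des$ if it satisfies descent. Theorem \ref{thm:main} shows that $\bpf^k\neq\Des^k$ on suitable $n$-folds for $2\leq k\leq n-2$. The following result therefore completes the proof of Theorem \ref{thm:des}.

\begin{prop}\label{prop:strict}
Let $X$ be a smooth complex projective fourfold. Every class in $\Des^2(X)$ is a sum of nef classes whose intersection forms on $N^1(X)$ have at most one positive eigenvalue. Consequently $\Des^2(X)\neq\upsef^2(X)$ for some smooth projective toric fourfold.
\end{prop}

\begin{proof}
For a smooth projective fourfold $Z$, let $\mathcal L(Z)$ be the cone of such sums. It is closed, because its generators form a closed subcone of the salient cone $\Nef^2(Z)$. It contains the nef monomials by the Hodge index theorem. For any projective variety $Y$, let $\mathcal C^2(Y)$ consist of the classes whose pullback under every morphism $Z\to Y$ from a smooth projective fourfold lies in $\mathcal L(Z)$. Put $\mathcal C^k=N^k$ for $k\neq2$. We claim that $\mathcal C$ is a descent system, which implies the first assertion.

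It suffices to show that $\pi^*\alpha\in\mathcal L(Z')$ implies $\alpha\in\mathcal L(Z)$, for an alteration $\pi:Z'\to Z$ of smooth fourfolds. Write $\pi^*\alpha=\sum\beta_i$ as a sum of generators, so that $(\deg\pi)\alpha=\sum\pi_*\beta_i$. The form of $\pi_*\beta_i$ is a restriction of the form of $\beta_i$. So we only need to show that $\pi_*\beta_i$ is nef.

Flatten $\pi$ by a composition $\mu:\widetilde Z\to Z$ of blow-ups with smooth centers. Pull $\beta_i$ back to the strict transform of $Z'$, and push it forward to $\widetilde Z$. By flatness the resulting class $\gamma_i$ is nef. Moreover $\mu_*\gamma_i=\pi_*\beta_i$ and $\sum\gamma_i=(\deg\pi)\mu^*\alpha$. So each $\gamma_i$ vanishes on the surfaces contracted by the last blow-up. By the blow-up formula \cite[\S6.7]{Ful84}, these surfaces span the kernel of its pushforward on $N_2$. Hence each $\gamma_i$ is the pullback under that blow-up of a class, which is necessarily nef. By induction $\gamma_i=\mu^*\pi_*\beta_i$, and $\pi_*\beta_i$ is nef.

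Babaee and Huh \cite{BH17} construct a smooth projective toric fourfold with a class that spans an extremal ray of $\Nef^2$ and whose form has more than one positive eigenvalue; see also \cite[Example 5.12]{FL17}. By extremality this class is not in $\mathcal L$, so it is not in $\Des^2$. Like every nef class on a smooth projective toric variety, it is universally pseudoeffective \cite[Example 4.5]{FL17}.
\end{proof}

\section{Questions}\label{s:questions}

\subsection{Finite fields}
Over $\overline{\mathbb F}_p$ every $\eta$ is torsion, so by Proposition \ref{prop:torsion} our construction gives no counterexample.

\begin{ques}
Does basepoint freeness descend along surjective morphisms of smooth projective varieties over $\overline{\mathbb F}_p$?
\end{ques}

\subsection{Generators for the descent cone}
A priori, $\Des$ is obtained from the nef monomials by repeatedly descending and taking closed convex hulls.

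\begin{ques}
Does every class in the interior of $\Des^k(X)$ become a sum of nef monomials on a single alteration of $X$?
\end{ques}

\end{document}
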